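\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem{corollary}[theorem]{\scshape Corollary}
\newtheorem{conjecture}[theorem]{\scshape Conjecture}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}

\begin{document}
\title{Partial alternating sign matrices and lattice paths with two free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial alternating sign matrix is an integer matrix in which every initial partial sum of a row or a column is $0$ or $1$. We enumerate these matrices, for which no formula seems to have been known. Those of size $m\times n$ with entry sum $k$ are shown to be equinumerous with families of $k$ non-intersecting lattice paths below a wall, with free starting points and free ending points. Grouping the starting points into doublets, as in Lee's work on off-diagonally symmetric domino tilings, gives the total number as one Pfaffian of order at most $\min(m,n)+1$.

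We deduce that the number of $n\times n$ partial alternating sign matrices is $\exp(cn^2+O(n))$, where $c=0.32306\ldots$ is the logarithmic Mahler measure of $1+x+y$, and that almost all of them have entry sum $\frac23n+O(n^{2/3})$. We also show that the generating polynomial of the entry sum has only real zeros.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In the early 1980s, Mills, Robbins and Rumsey \cite{MRR} began the study of \emph{alternating sign matrices} (ASMs). These are the square matrices with entries $0,\pm1$ whose nonzero entries alternate in sign and add up to $1$ along each row and column. They conjectured that the number of ASMs of order $n$ is
\[
\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}.
\]
Zeilberger \cite{Zei} proved this by showing that ASMs are equinumerous with totally symmetric self-complementary plane partitions, which can be encoded by non-intersecting paths. Kuperberg \cite{Kup96} gave a second proof using the six-vertex model.

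An $m\times n$ \emph{partial ASM} is an integer matrix in which the partial sums of each row, taken from the left, and of each column, taken from the top, all lie in $\{0,1\}$. We call the sum of its entries its \emph{rank}; for a partial permutation matrix this is the usual rank. Let $p(m,n)$ be the number of $m\times n$ partial ASMs, and let $p_k(m,n)$ be the number of those of rank $k$. Ordinary ASMs are the case $m=n=k$. By transposition we may assume $m\le n$.

Fortin \cite{For} showed that square partial ASMs form the MacNeille completion of the Bruhat order on partial permutations. Their polytopes were studied by Heuer and Striker \cite{HS}, and their bijections and dynamics by Heuer \cite{Heu}. The sequence $p(n,n)$ begins
\[
2,\ 8,\ 62,\ 924,\ 26394,\ 1442764=2^2\cdot373\cdot967,
\]
so a product formula is unlikely, as noted in \cite{HS}. To our knowledge, neither a formula of another kind nor the rate of growth has been found.

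In terms of the six-vertex model, partial ASMs have domain wall conditions on two adjacent sides and free conditions on the other two. The closest exact results concern other boundaries. Kuperberg \cite{Kup02} treated U-turn and off-diagonal boundaries. Behrend, Fischer and Koutschan \cite{BFK} found a Pfaffian for diagonally symmetric ASMs, and Liao \cite{Liao} found one for ASMs with a frozen rectangular corner. With one free side, there are determinants for special weights \cite{FW} and constant term formulas for the uniform weight \cite{Fis18}.

The form of our Pfaffian in Theorem~\ref{thm.pf} draws on the method of Lee \cite{Lee23,Lee24} for off-diagonally symmetric domino tilings. He groups the points of a boundary into \emph{doublets}, pairs of adjacent points that are used together or not at all. A modification of Stembridge's formula then counts non-intersecting paths by one Pfaffian, whose entries are sums of $2\times2$ determinants over the doublets and which acquires a border in odd order. We study partial ASMs in two directions:
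\begin{enumerate}
\item exact enumeration (Section~\ref{sec.exact}), where the main task is to find a path model;
\item asymptotic enumeration and the distribution of the rank (Section~\ref{sec.rank}).
\end{enumerate}

\subsection{Exact enumeration}\label{sec.exact}

Put $N=m+n$. Let $\mathcal G_N$ be the directed graph on the lattice points $(\xi,\eta)$ with $\xi\le0$ and $\eta\le\xi+N$. Its edges are the unit east and north steps, except for the north steps on the line $\xi=0$. A \emph{path} in $\mathcal G_N$ always ends on the line $\xi=0$. Let $s_t=(-t,t)$. By the reflection principle, for $1\le t\le m$ and $1\le e\le N-1$ the number of paths from $s_t$ to $(0,e)$ is
\begin{equation}\label{eq.M}
M_{t,e}=\binom{e-1}{t-1}-\binom{e-1}{N-t}.
\end{equation}
Our first main result is the following.

\begin{theorem}\label{thm.paths}
Let $1\le m\le n$ and $0\le k\le m$. Then $p_k(m,n)$ is the number of families of $k$ non-intersecting paths in $\mathcal G_{m+n}$ whose starting points lie in $\{s_1,\dots,s_m\}$. Equivalently, $p_k(m,n)$ is the sum of all $k\times k$ minors of the $m\times(m+n-1)$ matrix $M=[M_{t,e}]$.
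\end{theorem}

For example, if $m=n=3$, then
\[
M=\begin{bmatrix}1&1&1&1&1\\0&1&2&3&3\\0&0&1&2&2\end{bmatrix},
\]
and the sums of the minors of orders $0,1,2,3$ are $1,19,35,7$, with total $62$. For $m=n=k$ the theorem is Zeilberger's. For $k=m$ the two sides count Krattenthaler's $(n-m,m,m)$-Gog and Magog trapezoids (see \cite{Fis18}). Our concern is with the lower ranks, where the starting points are free as well.

To state the second main result, put $\sigma_i(b)=\binom bi-\binom b{N+2-i}$. For $0\le i<j\le m$, define
\begin{equation}\label{eq.a}
a_{i,j}=\sum_{b=0}^{N-1}\det\begin{bmatrix}\sigma_i(b)&\sigma_i(b+1)\\ \sigma_j(b)&\sigma_j(b+1)\end{bmatrix},
\qquad
d_{i,j}=\begin{cases}1,&\text{if }j=i+1\ge2,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm.pf}
Let $1\le m\le n$. Let $i<j$ range over $\{1,\dots,m\}$ if $m$ is even, and over $\{0,\dots,m\}$ if $m$ is odd. Then, with $p_{-1}=0$,
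\[
\pf[a_{i,j}+z\,d_{i,j}]=\sum_{l=0}^{\lfloor m/2\rfloor}\bigl(p_{m-2l}(m,n)+p_{m-2l-1}(m,n)\bigr)z^l .
\]
In particular, $p(m,n)=\pf[a_{i,j}+d_{i,j}]$.
\end{theorem}

For $m=n=3$ this reads $6\cdot36-14\cdot42+14\cdot31=62$. The theorem computes $p(m,n)$ in polynomial time.

\subsection{Asymptotics and the distribution of the rank}\label{sec.rank}

Let
\begin{equation}\label{eq.c}
c=2\int_0^{1/3}\log(2\cos\pi\theta)\,d\theta=0.32306\ldots
\end{equation}
This is the logarithmic Mahler measure of $1+x+y$; see Smyth \cite{Smy}. Our third main result determines the rate of growth.

\begin{theorem}\label{thm.asym}
We have $\log p(n,n)=cn^2+O(n)$. Moreover, there is a constant $C$ such that the rank $k$ of a uniformly random $n\times n$ partial ASM satisfies $|k-\frac23n|\le Cn^{2/3}$ with probability at least $1-e^{-n}$.
\end{theorem}

Thus $p(n,n)^{1/n^2}$ tends to $e^c=1.38135\ldots$, compared with $3\sqrt3/4=1.29903\ldots$ for ordinary ASMs. The path model also has the following consequence.

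\begin{corollary}\label{cor.real}
The polynomial $\sum_kp_k(m,n)z^k$ has only real zeros. In particular, the sequence $(p_k(m,n))_k$ is log-concave.
\end{corollary}

Section~\ref{sec.pre} collects the tools on paths and Pfaffians. In Section~\ref{sec.int} we write $p_k(m,n)$ as a contour integral. In Section~\ref{sec.pair} we evaluate this integral through pairs of paths, and prove Theorems~\ref{thm.paths} and~\ref{thm.pf} and Corollary~\ref{cor.real}. Theorem~\ref{thm.asym} is proved in Section~\ref{sec.asym}, and Section~\ref{sec.open} lists open problems.

\section{Preliminaries}\label{sec.pre}

We first recall how paths with free ending points are counted (Section~\ref{sec.stem}). We then introduce the polynomials that link partial ASMs to such paths (Section~\ref{sec.chi}).

\subsection{Enumeration of non-intersecting lattice paths}\label{sec.stem}

Given $(g_{pq})_{1\le p<q\le k}$ and $(g_q)_{1\le q\le k}$, we write $\pf[g_{pq};g_q]$ for $\pf[g_{pq}]$ when $k$ is even. When $k$ is odd, it denotes the Pfaffian of order $k+1$ with the additional first row $g_{0q}=g_q$. For finitely supported vectors $a=(a_e)$ and $b=(b_e)$, put
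\[
|a|=\sum_ea_e,\qquad Q(a,b)=\sum_{e<e'}(a_eb_{e'}-b_ea_{e'}).
\]

\begin{theorem}[Okada \cite{Oka89}; Stembridge \cite{Ste}]\label{thm.stem}
The sum of the $k\times k$ minors of a matrix with rows $b_1,\dots,b_k$ is $\pf[Q(b_p,b_q);|b_q|]$.
\end{theorem}

Take $k$ points of $\mathcal G_N$ on an antidiagonal, ordered from southeast to northwest, and let the $e$th entry of $b_p$ count the paths from the $p$th point to $(0,e)$. Non-intersecting paths from these points reach the line $\xi=0$ in the same order. By the Lindstr\"om--Gessel--Viennot theorem (see \cite{Ste}), each $k\times k$ minor counts the non-intersecting families with given ending points. Hence the Pfaffian counts all such families. In particular, the two statements of Theorem~\ref{thm.paths} are equivalent.

\subsection{The off-diagonal polynomials}\label{sec.chi}

Throughout, a variable $x$ comes with
\[
u=1-x,\qquad w=xu,
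\]
and likewise with subscripts. We write $\Delta(x)=\prod_{p<q}(x_q-x_p)$ and
\[
K(w,z)=w+z-3wz+w^2z^2,\qquad B_{pq}=x_p+u_p^2w_q,\qquad C_{pq}=u_p+x_p^2w_q .
\]
Direct expansion gives
\begin{equation}\label{eq.BC}
B_{pq}C_{pq}=K(w_p,w_q),\qquad C_{pq}=(1-x_px_q)(u_p+x_px_q).
\end{equation}
So $K(w,\cdot)$ has the \emph{small root} $-x/u^2$ and the \emph{large root} $-u/x^2$.

\begin{lemma}\label{lem.curve}
Let $z$ be a root of $K(w,\cdot)$, and put $\tau=wz$. Then
\begin{align}
K(w,\zeta)&=-\frac wz(\zeta-z)(1-\tau\zeta),\label{eq.K1}\\
K(w,\zeta)K(z,\zeta)&=(\zeta-w)(\zeta-z)(1-\tau\zeta)^2,\label{eq.K2}\\
(w_p-w)(w_p-z)(1-\tau w_p)&=(u_p+x_p^2w)(u_p+x_p^2z)(x_p^2+\tau u_p),\label{eq.K3}\\
\Res_{\zeta=z}\frac{\zeta-w}{K(w,\zeta)}&=\frac{d\tau}{dw}.\label{eq.K4}
\end{align}
\end{lemma}

\begin{proof}
The product of the two roots of $K(w,\cdot)$ is $1/w$, which gives \eqref{eq.K1}. Since $K$ is symmetric, \eqref{eq.K2} follows. From $w+z=3\tau-\tau^2$ we get
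\[
(x_p+u_p^2w)(x_p+u_p^2z)=(x_p^2+\tau u_p)(1-\tau w_p).
\]
Together with \eqref{eq.BC} and \eqref{eq.K2} at $\zeta=w_p$, this gives \eqref{eq.K3}. Finally, $z\,\partial_zK-w\,\partial_wK=z-w$, so implicit differentiation gives $d\tau/dw=(z-w)/\partial_zK$. This is \eqref{eq.K4}.
\end{proof}

Let $\chi_0=1$. For $r\ge1$, put $\psi_i(\zeta)=\zeta^i(1-\zeta)^{3(r-1-\lfloor i/2\rfloor)}$ and define
\[
\chi_{2r}(w_1,\dots,w_{2r})=\frac{\det[\psi_i(w_p)]_{0\le i<2r,\,1\le p\le 2r}}{\Delta(w)},\qquad \chi_{2r-1}=\chi_{2r}\big|_{w_{2r}=0}.
\]
Thus $\chi_1=\chi_2=1$ and $\chi_3=1-w_1w_2w_3$. Up to a change of variables and a normalization, $\chi_{2r}$ is Kuperberg's partition function of off-diagonally symmetric ASMs at the ice point \cite{Kup02,Oka06}. We do not use this fact.

\begin{lemma}\label{lem.chi}
For $k\ge1$, the polynomial $\chi_k$ is symmetric, has degree at most $(k-1)/2$ in each variable, and satisfies $\chi_k|_{w_k=0}=\chi_{k-1}$. If $k\ge2$, $K(w,z)=0$ and $\tau=wz$, then
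\begin{equation}\label{eq.chirec}
\chi_k(w,z,w_3,\dots,w_k)=\chi_{k-2}(w_3,\dots,w_k)\prod_{s=3}^k(1-\tau w_s).
\end{equation}
\end{lemma}

\begin{proof}
Symmetry is clear, and the degree bound follows from $\deg\psi_i\le3r-2$. By continuity it suffices to prove \eqref{eq.chirec} at generic points of the curve $K=0$. Let $k=2r$ and $J=w^2/(1-w)^3$. We have
\[
w^2(1-\zeta)^3-\zeta^2(1-w)^3=(w-\zeta)K(w,\zeta).
\]
So, by \eqref{eq.K1},
\[
\zeta^2-J(1-\zeta)^3=-\frac{w}{z(1-w)^3}(\zeta-w)(\zeta-z)(1-\tau\zeta).
\]
For $i\ge2$, replace $\psi_i$ by $\psi_i-J\psi_{i-2}$. This equals the last expression times the function $\psi_{i-2}$ belonging to $r-1$, and it vanishes at $w$ and $z$. The matrix becomes block triangular, with a $2\times2$ block of determinant $(z-w)\bigl((1-w)(1-z)\bigr)^{3r-3}$. After division by $\Delta$ we obtain \eqref{eq.chirec} with the extra factor
\[
\left(\frac{w^2(1-z)^3}{z^2(1-w)^3}\right)^{r-1}=1 .
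\]
Setting $w_{2r}=0$ gives \eqref{eq.chirec} for odd $k$. Setting $w=z=0$ gives $\chi_{2r-1}|_{w_{2r-1}=0}=\chi_{2r-2}$.
\end{proof}

We need two more identities. The first is an instance of Okada's Pfaffian evaluations (see \cite{Oka06}). The second is the recursion behind a special case of the Littlewood-type identity of Fischer and H\"ongesberg \cite{FH}. Both have short proofs from \eqref{eq.chirec}. A hat marks an omitted variable.

\begin{lemma}\label{lem.ident}
For $k\ge1$, we have
\begin{align}
\frac{\Delta(w)\chi_k^2}{\prod_{p<q}K(w_p,w_q)}&=\pf\left[\frac{w_q-w_p}{K(w_p,w_q)};1\right],\label{eq.okada}\\
\chi_k\,\Delta(u)\Bigl(1-\prod_pu_p\Bigr)&=\sum_{p=1}^k(-1)^{p-1}x_p\,\chi_{k-1}(\widehat{w_p})\,\Delta(\widehat{u_p})\prod_{q\ne p}u_qB_{pq}.\label{eq.lagr}
\end{align}
\end{lemma}

\begin{proof}
Let $k$ be even, and let $F_k$ be the Pfaffian multiplied by $\prod_{p<q}K(w_p,w_q)/\Delta(w)$. This is a symmetric polynomial of degree at most $k-2$ in $w_1$, and so is $\chi_k^2$. If $K(w_1,w_2)=0$, only the terms that pair $1$ with $2$ survive. Then \eqref{eq.K2} gives $F_k=F_{k-2}\prod_{s\ge3}(1-w_1w_2w_s)^2$. By \eqref{eq.chirec}, induction and symmetry, $F_k$ and $\chi_k^2$ agree at $2(k-1)$ values of $w_1$. Hence they are equal. The odd case of \eqref{eq.okada} follows by setting the first of $k+1$ variables to $0$.

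For \eqref{eq.lagr}, consider $F(\theta)=\chi_{k+1}(w_1,\dots,w_k,\theta(1-\theta))$. It has degree at most $k$, and $F(0)=F(1)=\chi_k$. At $\theta=1/x_p$ the last argument is the large root of $K(w_p,\cdot)$. So \eqref{eq.chirec} gives $F(1/x_p)=\chi_{k-1}(\widehat{w_p})\prod_{q\ne p}(B_{pq}/x_p)$. Lagrange interpolation at $0,1/x_1,\dots,1/x_k$, evaluated at $\theta=1$, yields
\[
\chi_k=\chi_k\prod_pu_p+\sum_px_p\,\chi_{k-1}(\widehat{w_p})\prod_{q\ne p}\frac{u_qB_{pq}}{u_q-u_p}.
\]
Multiplying by $\Delta(u)$ gives \eqref{eq.lagr}.
\end{proof}

\section{A contour integral for partial alternating sign matrices}\label{sec.int}

Each free side produces boundary terms, which are removed by the lemma of Section~\ref{sec.van}. We then treat the right side of the matrix in Section~\ref{sec.row} and the bottom side in Section~\ref{sec.col}. The use of residues together with the reflection $x\mapsto1-x$ goes back to Zeilberger \cite{Zei}.

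Call radii $r_1,\dots,r_k\le1/100$ \emph{admissible} if any two differ by a factor of at least $2$. We write $\oint F$ for the integral of $F\prod_p\frac{dw_p}{2\pi i}$ over the circles $|x_p|=r_p$, where $dw_p=(1-2x_p)\,dx_p$. On these circles, the roots of the polynomials $K(w_p,\cdot)$ are all distinct. For $p\ne q$, each of them stays inside the contour of $w_q$ or stays outside it.

\subsection{A vanishing lemma}\label{sec.van}

For $m\ge0$ and $k\ge1$, let
\[
D=\det\bigl[x_p^{i-m}-u_p^{i-m}\bigr]_{0\le i<k,\,1\le p\le k}.
\]
If $k>m$, then $D=0$, because the row $i=m$ vanishes. If $k\le m$, then
\begin{equation}\label{eq.Y}
D=\Delta(w)\,Y(w)\prod_p(1-2x_p)w_p^{-m},
\end{equation}
where $Y$ is a symmetric polynomial of degree at most $(m-k)/2$ in each variable. Indeed, $x^{i-m}-u^{i-m}=w^{i-m}(u^{m-i}-x^{m-i})$, and $(u^a-x^a)/(u-x)$ is a polynomial in $w$ of degree at most $(a-1)/2$.

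Let $0\le j\le k\le m$. Call the last $j$ indices \emph{active} and the others \emph{passive}. With $A$ the set of active indices, define
\[
\Omega_j=\frac{\Delta(w)\,\chi_k(w)\,Y(w)\prod_pw_p^{-m}}{\prod_{p<q,\ p\notin A}C_{pq}}\cdot
\frac{\chi_j(w_A)}{\prod_{q\in A}w_q\ \prod_{p<q,\ p,q\in A}K(w_p,w_q)} .
\]

\begin{lemma}\label{lem.van}
Let $j\ge1$, and let $h$ be a Laurent polynomial in the passive $u_p$. Let $\epsilon_s\in\{0,\dots,j-1\}$ for $s\in A$, and suppose that $\epsilon_q=0$ for some $q\in A$. Then, for all admissible radii,
\[
\oint\Omega_j\,h\prod_{s\in A}u_s^{-\epsilon_s}=0 .
\]
\end{lemma}

\begin{proof}
The integrand is a rational function of $w_q$. Its degree is at most
\[
(k-1)+\tfrac{k-1}2+\tfrac{m-k}2-m-(k-j)+\tfrac{j-1}2-1-2(j-1)=-\tfrac{m+j}2-1\le-2 .
\]
So the integral over $w_q$ is minus the sum of the residues outside its contour. The nonzero poles are the roots of $K(w_r,\cdot)$ for active $r\ne q$, and the large roots of $K(w_p,\cdot)$ for passive $p$. We show that each such residue is annihilated by the integral over $x_r$ or $x_p$. Signs are ignored.

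\smallskip
\emph{Case 1: $w_q=z$ is a root of $K(w_r,\cdot)$, with $r$ active.} Put $\tau=w_rz$, and apply \eqref{eq.chirec} to $\chi_k$ and $\chi_j$. The factors that depend on $x_r$ are as follows.
\begin{itemize}
\item The residue of $(w_q-w_r)/K(w_r,w_q)$, times $dw_r$, is $d\tau$ by \eqref{eq.K4}.
\item Each other active index contributes $1$, by \eqref{eq.K2}.
\item Each passive index $p$ contributes $x_p^2+\tau u_p$, by \eqref{eq.K3}.
\item There remain $\tau^{-m-1}$, $Y$ and $u_r^{-\epsilon_r}$.
\end{itemize}
Thus the integral over $x_r$ is a linear combination of the residues at $x_r=0$ of the forms
\[
\tau^{a-m-1}\,w_r^{\,b}\,z^{b'}u_r^{-\epsilon_r}\,d\tau,\qquad 0\le a\le k-j,\quad 0\le b,b'\le\tfrac{m-k}2 .
\]
For the large root we have $z=-u_r/x_r^2$ and $\tau=-u_r^2/x_r$. The order of the form at $x_r=0$ is then $m-1-a+b-2b'\ge j-1\ge0$, so the residue vanishes.

For the small root we have $z=-x_r/u_r^2$ and $\tau=-x_r^2/u_r$. The form can have poles only at $x_r=0,1,\infty$. Its order at $1$ is $m-1-a+b-2b'-\epsilon_r\ge0$, and its order at $\infty$ is $m-1-a-2b+b'+\epsilon_r\ge0$. So its residue at $0$ vanishes by the residue theorem.

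\smallskip
\emph{Case 2: $w_q=z=-u_p/x_p^2$, with $p$ passive.} Put $\tau=w_pz=-u_p^2/x_p$, and apply \eqref{eq.chirec} to $\chi_k$. We record the orders at $x_p=0$ of the factors that depend on $x_p$.
\begin{itemize}
\item The residue of $(w_q-w_p)w_p^{-m}w_q^{-m-1}/C_{pq}$ has order $m-2$.
\item The factor $Y$ has order at least $-(m-k)$.
\item For each of the $k-j-1$ other passive indices $p'$, the factors from $\Delta$, $\chi_k$ and $1/C_{p'q}$ combine, by \eqref{eq.K3}, to $(x_{p'}^2+\tau u_{p'})C_{p'p}$. This has order at least $-1$.
\item Each of the $j-1$ other active indices $s$ contributes
\[
\frac{(w_s-w_p)(w_s-z)(1-\tau w_s)}{C_{ps}\,K(z,w_s)}=x_p,
\]
by \eqref{eq.K1} and $C_{ps}=x_p^2(w_s-z)$.
\item The factor $\chi_j$ has order at least $-(j-1)$.
\end{itemize}
The remaining factors are holomorphic for $|x_p|\le r_p$, and those listed have no pole in this disc other than $0$. The total order is at least $j-1\ge0$. So the integral over $x_p$ vanishes.
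\end{proof}

\subsection{Adding a row}\label{sec.row}

For a Laurent series $f$ in $x_1,\dots,x_k$, let $\Lambda_{m,k}[f]$ be the coefficient of $(x_1\cdots x_k)^{-1}$ in
\[
\frac{\Delta(x)\,\chi_k(w)}{\prod_{p<q}C_{pq}}\;f\prod_px_p^{-m},
\]
where $1/C_{pq}$ is expanded as a power series. For $k=0$ we set $\Lambda_{m,0}[1]=1$.

Expand $D$ by linearity in its columns. The term with no $u_p$ is $\Delta(x)\prod_px_p^{-m}$, and every other term is holomorphic in some $x_p$. Hence, for $k\le m$ and any Laurent polynomial $f$ in $u_1,\dots,u_k$,
\begin{equation}\label{eq.LO}
\Lambda_{m,k}[f]=\oint\Omega_0f .
\end{equation}

\begin{lemma}\label{lem.wall}
Let $m\ge0$ and $k\ge1$. For every Laurent polynomial $h$ in $u_1,\dots,u_{k-1}$, we have $\Lambda_{m,k}[h/w_k]=\Lambda_{m,k-1}[h]$.
\end{lemma}

\begin{proof}
The coefficient of $(x_1\cdots x_k)^{-1}$ in $D\chi_kh/(w_k\prod_{p<q}C_{pq})$ is zero. This is Lemma~\ref{lem.van} with $j=1$ if $k\le m$, and it is trivial if $k>m$.

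Expand $D$ as above. Only two terms have a pole in each of $x_1,\dots,x_{k-1}$. The first gives $\Lambda_{m,k}[h/w_k]$. The second is
\[
-\Delta(x_1,\dots,x_{k-1})\,u_k^{-m}\prod_{p<k}(u_k-x_p)x_p^{-m},
\]
and it leaves a simple pole at $x_k=0$. At that point $u_k-x_p=C_{pk}=u_p$ and $\chi_k=\chi_{k-1}$. So the second term gives $-\Lambda_{m,k-1}[h]$.
\end{proof}

Label the columns $0,1,\dots,n-1$ from right to left. For $n>y_1>\dots>y_k\ge0$, let $G_m(y)$ be the number of $m\times n$ partial ASMs whose columns of sum $1$ are $y_1,\dots,y_k$.

\begin{proposition}\label{prop.G}
For all $m,k\ge0$, we have $G_m(y)=\Lambda_{m,k}\bigl[\prod_pu_p^{-y_p-2}\bigr]$.
\end{proposition}

\begin{proof}
For $k=0$ both sides are $1$, and for $m=0<k$ both are $0$. We use induction on $m$.

Deleting the last row shows that $G_{m+1}(y)=\sum G_m(y')$. The sum is over the strictly decreasing nonnegative sequences $y'$ of length $k$ or $k-1$ with $y_1\ge y'_1\ge y_2\ge y'_2\ge\cdots$. Let $Z_k$ and $Z_{k-1}$ be the sums of $\prod_pu_p^{-y'_p-2}$ over the sequences of these two lengths. By induction,
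\begin{equation}\label{eq.Grec}
G_{m+1}(y)=\Lambda_{m,k}[Z_k]+\Lambda_{m,k-1}[Z_{k-1}].
\end{equation}

We evaluate $Z_k$ in the manner of Fischer's operator method \cite{Fis06}. With $y_{k+1}=0$,
\[
\sum_{y'=y_{p+1}}^{y_p}u_p^{-y'-2}=\frac{L_p+R_p}{x_p},\qquad L_p=u_p^{-y_p-2},\quad R_p=-u_p^{-y_{p+1}-1}.
\]
The coincidences $y'_p=y'_{p+1}=y_{p+1}$ must be removed by inclusion--exclusion, and they cannot occur for two consecutive values of $p$. Therefore $Z_k\prod_px_p$ is the sum of the $2^k$ words in the expansion of $\prod_p(L_p+R_p)$, with each factor $R_pL_{p+1}$ replaced by
\[
R_pL_{p+1}-x_px_{p+1}(u_pu_{p+1})^{-y_{p+1}-2}=-(u_p+x_px_{p+1})(u_pu_{p+1})^{-y_{p+1}-2}.
\]
By \eqref{eq.BC}, this expression divided by $C_{p,p+1}$ is symmetric in $x_p$ and $x_{p+1}$. For a word containing it, the series defining $\Lambda_{m,k}$ is antisymmetric in these two variables, so the word contributes $0$.

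The words ending in $R_k$ contribute $-Z_{k-1}/w_k$ to $Z_k$. Every other word is $L_1\cdots L_k$ or contains a factor $R_pL_{p+1}$. Hence
\[
\Lambda_{m,k}[Z_k]=\Lambda_{m+1,k}\Bigl[\prod_pu_p^{-y_p-2}\Bigr]-\Lambda_{m,k}[Z_{k-1}/w_k].
\]
By Lemma~\ref{lem.wall}, the last term cancels the last term of \eqref{eq.Grec}.
\end{proof}

\subsection{Summing over the columns}\label{sec.col}

\begin{proposition}\label{prop.int}
For $1\le k\le m\le n$ and all admissible radii,
\begin{equation}\label{eq.int}
p_k(m,n)=\frac1{k!}\oint\frac{\Delta(w)\chi_k^2}{\prod_{p<q}K(w_p,w_q)}\;Y(w)\,\Delta(u)\prod_pw_p^{-m-1}u_p^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le j\le k$ and $l\ge j-1$, and let $h$ be a Laurent polynomial in the passive $u_p$. Define
\begin{align*}
S_j(l;h)&=\sum_{l>y_{k-j+1}>\dots>y_k\ge0}\Lambda_{m,k}\Bigl[h\prod_{q\in A}u_q^{-y_q-2}\Bigr],\\
I_j(l;h)&=\frac1{j!}\oint\Omega_j\,h\,\Delta(u_A)\prod_{q\in A}u_q^{-l}.
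\end{align*}
We prove that $S_j(l;h)=I_j(l;h)$ for all admissible radii, by induction on $j$ and then on $l$. By Proposition~\ref{prop.G}, the case $j=k$, $l=n$, $h=1$ is \eqref{eq.int}.

The case $j=0$ is \eqref{eq.LO}. Let $j\ge1$. For $l=j-1$ the sum $S_j$ is empty. Also $I_j=0$ by Lemma~\ref{lem.van}, since in each monomial of $\Delta(u_A)\prod_{q\in A}u_q^{1-j}$ the exponents are a permutation of $0,-1,\dots,1-j$.

Let $l\ge j$, and let $g=k-j+1$ be the first active index. Separating the terms with $y_g=l-1$ gives
\begin{equation}\label{eq.Srec}
S_j(l;h)-S_j(l-1;h)=S_{j-1}(l-1;hu_g^{-l-1}).
\end{equation}
In $I_j(l;h)-I_j(l-1;h)$, the integrand contains the factor $\chi_j(w_A)\Delta(u_A)(1-\prod_{q\in A}u_q)$. Expand it by \eqref{eq.lagr}. Since $B_{gq}/K(w_g,w_q)=1/C_{gq}$ and $x_g/w_g=1/u_g$, the term $p=g$ has the integrand of $I_{j-1}(l-1;hu_g^{-l-1})$.

The function $\Omega_j/\chi_j(w_A)$ is antisymmetric in the active variables. So each of the $j$ terms becomes the term $p=g$ after the variables are renamed, which only permutes the radii. By induction on $j$, the difference $I_j(l;h)-I_j(l-1;h)$ equals the right-hand side of \eqref{eq.Srec}. This completes the induction.
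\end{proof}

\section{Pairs of non-intersecting lattice paths}\label{sec.pair}

By \eqref{eq.okada}, the first factor in \eqref{eq.int} is a Pfaffian. In Section~\ref{sec.two} we show that its entries count pairs of paths. The theorems on exact enumeration follow in Sections~\ref{sec.p1} and~\ref{sec.p2}.

\subsection{A recurrence relation}\label{sec.two}

Let $\beta_{t,y}$ be the vector whose $e$th entry counts the paths in $\mathcal G_N$ from $(-t,N-1-t-y)$ to $(0,e)$. Here $t\ge1$ and $y\ge-1$, or $t=0$ and $y\ge0$. The $t$th row of $M$ is $M_t=\beta_{t,N-1-2t}$. Also put
\[
\varphi_{t,y}=w^{-t-1}u^{-y-2},\qquad f_t=\varphi_{t,N-1-2t}=x^{-t-1}u^{t-N-2}.
\]
Splitting a path after its first east step, and summing a geometric series, we find for $t\ge1$ and $y\ge-1$ that
\begin{equation}\label{eq.step}
\beta_{t,y}=\sum_{v=0}^{y+1}\beta_{t-1,v},\qquad \varphi_{t,y}-\varphi_{t,-2}=\sum_{v=0}^{y+1}\varphi_{t-1,v}.
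\end{equation}

\begin{lemma}\label{lem.pair}
Let $1\le t,t'\le m\le n$. For all admissible radii,
\[
\oint f_t=|M_t|,\qquad \oint\frac{w_2-w_1}{K(w_1,w_2)}f_t(x_1)f_{t'}(x_2)=Q(M_t,M_{t'}).
\]
\end{lemma}

\begin{proof}
We have $\oint\varphi_{0,y}=1$, and $\oint\varphi_{t,-2}=0$ for $t\ge1$. So the first identity follows from \eqref{eq.step}.

Write $\langle f,g\rangle$ for the double integral of $f(x_1)g(x_2)(w_2-w_1)/K(w_1,w_2)$ when $r_1<r_2$. When $r_1>r_2$, the same integral equals $-\langle g,f\rangle$. We need two facts for $t\ge1$:
\begin{align}
\langle\varphi_{t,y},\varphi_{t,-2}\rangle&=0,\label{eq.f1}\\
\langle\varphi_{t,y},\varphi_{t,y'}\rangle&=-\langle\varphi_{t,y'},\varphi_{t,y}\rangle\quad\text{if }|y-y'|<t.\label{eq.f2}
\end{align}
For \eqref{eq.f1}, the integrand is rational in $w_2$ of degree $-t-2$. Its only pole outside the contour is the large root of $K(w_1,\cdot)$. By \eqref{eq.K4}, the residue there is $\tau^{-t-1}u_1^{-y-2}d\tau$ with $\tau=-u_1^2/x_1$, which is holomorphic at $x_1=0$.

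For \eqref{eq.f2}, the two orders of the radii differ by the residue at the small root, where $u_2=1/u_1$. This residue is $\tau^{-t-1}u_1^{y'-y}d\tau$ with $\tau=-x_1^2/u_1$. It has no pole at $x_1=1$ or at $\infty$, so its integral around $0$ vanishes.

We now show by induction on $t$ that, whenever $y>y'$ and the vectors are defined,
\begin{equation}\label{eq.equal}
\langle\varphi_{t,y},\varphi_{t,y'}\rangle=Q(\beta_{t,y},\beta_{t,y'}).
\end{equation}
For $t=0$ both sides are $1$. For $t\ge1$, equations \eqref{eq.f1}, \eqref{eq.f2} and \eqref{eq.step} give
\[
\langle\varphi_{t,y},\varphi_{t,y'}\rangle=\langle\varphi_{t,y}-\varphi_{t,y'},\ \varphi_{t,y'}-\varphi_{t,-2}\rangle=\sum_{v=y'+2}^{y+1}\ \sum_{v'=0}^{y'+1}\langle\varphi_{t-1,v},\varphi_{t-1,v'}\rangle .
\]
The right-hand side of \eqref{eq.equal} satisfies the same recurrence, because $Q$ is skew-symmetric. Since $v>v'$ in every term, \eqref{eq.equal} follows.

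Finally, we have $\varphi_{t,y}=\varphi_{t+1,y-1}-\varphi_{t+1,y-2}$. The same relation holds for $\beta$ when $y\ge1$. Applying it $m-t$ times writes $f_t$ and $M_t$ as the same linear combination of the $\varphi_{m,y}$ and the $\beta_{m,y}$, with $n-m-1\le y\le n-2$. Any two of these indices differ by less than $m$. So \eqref{eq.f2}, \eqref{eq.equal} and bilinearity prove the second identity for both orders of the radii.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.paths}}\label{sec.p1}

We use Macdonald's bounded Littlewood identity \cite[Ch.~I, \S5, Ex.~16]{Mac}. For $k\le m$, it states that
\begin{equation}\label{eq.mac}
\sum_{0\le i_1<\dots<i_k\le m-1}\det\bigl[\rho_p^{\,i_a}\bigr]_{1\le a,p\le k}
=\frac{\det\bigl[\rho_p^{\,i}-\rho_p^{\,m+k-1-i}\bigr]_{0\le i<k,\,1\le p\le k}}{\prod_p(1-\rho_p)\prod_{p<q}(1-\rho_p\rho_q)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.paths}]
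The case $k=0$ is trivial. Let $k\ge1$ and $\rho_p=x_p/u_p$. For $0\le i<k$, the polynomials $x^iu^{k-1-i}$ are unitriangular combinations of $1,x,\dots,x^{k-1}$. Hence
\[
D=\det\bigl[x_p^{i-m}u_p^{k-1-i}-u_p^{i-m}x_p^{k-1-i}\bigr]=\det\bigl[\rho_p^{\,i}-\rho_p^{\,m+k-1-i}\bigr]\prod_px_p^{-m}u_p^{k-1}.
\]
We also have
\[
1-\rho_p=\frac{1-2x_p}{u_p},\qquad 1-\rho_p\rho_q=\frac{1-x_p-x_q}{u_pu_q},\qquad \Delta(w)=\Delta(x)\prod_{p<q}(1-x_p-x_q).
\]
Comparing \eqref{eq.Y} with \eqref{eq.mac} gives
\[
Y(w)\Delta(x)\prod_pw_p^{-m}=\prod_px_p^{-m}u_p^{-1}\sum_{0\le i_1<\dots<i_k\le m-1}\det\bigl[\rho_p^{\,i_a}\bigr].
\]
Substitute $t=m-i$. This reverses the order of the rows, which accounts for the sign in $\Delta(u)=(-1)^{\binom k2}\Delta(x)$. We obtain
\[
Y(w)\,\Delta(u)\prod_pw_p^{-m-1}u_p^{-n}=\sum_{1\le t_1<\dots<t_k\le m}\det\bigl[f_{t_a}(x_p)\bigr].
\]
Now \eqref{eq.int} and \eqref{eq.okada} give
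\[
p_k(m,n)=\sum_{t_1<\dots<t_k}\frac1{k!}\oint\pf\left[\frac{w_q-w_p}{K(w_p,w_q)};1\right]\det\bigl[f_{t_a}(x_p)\bigr].
\]

We finish as in de Bruijn's formula \cite{dB}. The Pfaffian is antisymmetric in the variables. So, after renaming, each of the $k!$ terms of the determinant becomes $\prod_pf_{t_p}(x_p)$, with permuted radii. Each term of the Pfaffian then factors into the integrals of Lemma~\ref{lem.pair}, which do not depend on the radii. Therefore
\[
p_k(m,n)=\sum_{t_1<\dots<t_k}\pf\bigl[Q(M_{t_p},M_{t_q});|M_{t_q}|\bigr].
\]
By Theorem~\ref{thm.stem}, this is the sum of all $k\times k$ minors of $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.pf}}\label{sec.p2}

We exchange the free choice of starting points for a doublet condition one step earlier. For $1\le t\le m$, let $s'_t=(-t,t-1)$. Its two steps lead to $s_{t-1}$ and $s_t$. A \emph{doublet} is a pair $\{s'_t,s'_{t+1}\}$. Call a subset of $\{s'_1,\dots,s'_m\}$ \emph{good} if its complement is a disjoint union of doublets.

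\begin{lemma}\label{lem.doublet}
Let $T\subseteq\{0,\dots,m\}$ with $|T|=m-2l$. There is exactly one family of non-intersecting single steps that leads from a good set onto $\{s_t:t\in T\}$.
\end{lemma}

\begin{proof}
Such a family is a matching in the zigzag $s_0,s'_1,s_1,\dots,s'_m,s_m$. Let $h_1<\dots<h_{2l+1}$ be the indices outside $T$. Deleting the points $s_{h_i}$ cuts the zigzag into pieces. The first and last pieces must be perfectly matched, which can be done in one way.

Between $s_{h_i}$ and $s_{h_{i+1}}$, exactly one point $s'_{g_i}$ is unmatched. It can be any point with $h_i<g_i\le h_{i+1}$, and it determines the matching of that piece. The starting set is good if and only if $g_{2i}=g_{2i-1}+1$ for all $i$. This holds exactly when $g_{2i-1}=h_{2i}$ and $g_{2i}=h_{2i}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pf}]
The point $s_0=(0,0)$ is already an ending point, and no path from $s_1,\dots,s_m$ meets it. By Lemma~\ref{lem.doublet} and Theorem~\ref{thm.paths}, the number of non-intersecting families that start at a good set of size $m-2l$ is $p_{m-2l}(m,n)+p_{m-2l-1}(m,n)$.

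By the reflection principle, for $0\le e\le N-1$ the number of paths from $s'_t$ to $(0,e)$ is
\[
\binom e{t-1}-\binom e{N+1-t}=\sigma_t(e+1)-\sigma_t(e).
\]
Let $M'_t$ be the vector of these numbers. We have $\sigma_t(0)=0$ for $t\ge1$, and $\sigma_0(b)=1$ for $0\le b\le N$. Summing over the lower ending point therefore gives $Q(M'_i,M'_j)=a_{i,j}$ for $1\le i<j$, and $|M'_j|=a_{0,j}$.

Now expand $\pf[a_{i,j}+zd_{i,j}]$. The coefficient of $z^l$ is a sum, over the choices of $l$ disjoint doublets, of the Pfaffian of $[a_{i,j}]$ on the remaining indices. No signs arise, because removing a pair of adjacent indices does not change the sign of a perfect matching. By Theorem~\ref{thm.stem}, each of these Pfaffians counts the families that start at the corresponding good set.
\end{proof}

\subsection{Proof of Corollary~\ref{cor.real}}

\begin{proof}
Keep the finite part $\xi+\eta\ge0$ of $\mathcal G_N$. Split each vertex $v$ into $v^-$ and $v^+$, joined by an edge, and replace each step $v\to v'$ by an edge $v^+v'^-$. Non-intersecting families correspond to the matchings whose unmatched vertices lie among the $s_t^-$ with $1\le t\le m$ and the $(0,e)^+$. A family of $k$ paths leaves $2k$ vertices unmatched.

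The Heilmann--Lieb theorem \cite{HL} states that the sum, over all matchings of a finite graph, of $\prod_{v\text{ unmatched}}z_v$ is nonzero when every $z_v$ has positive real part. Put $z_v=z$ at the vertices just listed, and let the other $z_v$ tend to $0$. By Hurwitz's theorem and Theorem~\ref{thm.paths}, the polynomial $\sum_kp_k(m,n)z^{2k}$ has no zero with positive real part. It is even, so all its zeros are purely imaginary. Hence $\sum_kp_k(m,n)z^k$ has only real zeros, and log-concavity follows from Newton's inequalities.
\end{proof}

\section{Asymptotic enumeration}\label{sec.asym}

In this section $m=n$ and $N=2n$. We prove Theorem~\ref{thm.asym} by giving a lower bound (Section~\ref{sec.low}) and a matching upper bound for each rank (Section~\ref{sec.up}).

\subsection{A translation invariant matrix}\label{sec.low}

We multiply $M$ by its reflection. Formula \eqref{eq.M} gives $M_{t,N}=0$. For $1\le t,t'\le n$, define
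\[
H_{t,t'}=\sum_{e=1}^NM_{t,e}M_{t',N+1-e}.
\]
The identity $\sum_{e=1}^N\binom{e-1}a\binom{N-e}b=\binom N{a+b+1}$ gives
\[
H_{t,t'}=\gamma_{t+t'-1}-\gamma_{t-t'},\qquad\text{where }\gamma_d=\sum_{l\equiv d\ (\mathrm{mod}\ N)}\binom Nl .
\]
So $-H$ is the circulant matrix $[\gamma_{t-t'}]$ of order $N$, restricted to the $N$-periodic vectors with $v_{1-t}=-v_t$. The vectors $v_t=\sin((2t-1)\pi l/N)$ show that the eigenvalues of $H$ are
\[
\lambda_l=(-1)^{l+1}\bigl(2\cos(\pi l/N)\bigr)^N,\qquad l=1,\dots,n .
\]

Expand $\det(I+\sqrt{-1}\,H)$ into principal minors, and apply the Cauchy--Binet formula. Up to a factor of modulus $1$, each term is the product of a different ordered pair of minors of $M$. These minors are nonnegative, and their sum is $p(n,n)$. Hence
\[
p(n,n)^2\ge\prod_{l=1}^n\sqrt{1+\lambda_l^2}\ge\prod_{l=1}^n\max(1,|\lambda_l|).
\]
The function $\max(0,\log(2\cos\pi\theta))$ is non-increasing on $[0,\frac12]$, and its integral there is $c/2$. Comparing the sum with the integral gives
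\begin{equation}\label{eq.low}
\log p(n,n)\ge\frac N2\Bigl(\frac{Nc}2-\log2\Bigr)=cn^2-n\log2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm.asym}}\label{sec.up}

\begin{proof}
Let $F(\alpha)=\int_0^\alpha\log(2\cos\pi\theta)\,d\theta$. This function is strictly concave on $[0,\frac12]$, with maximum $F(\frac13)=c/2$ and $F''(\frac13)<0$. So there is a constant $c_1>0$ with
\[
F(\alpha)\le\frac c2-c_1\Bigl(\alpha-\frac13\Bigr)^2\qquad\text{for }0\le\alpha\le\frac12 .
\]

Fix $k$ starting points and $k$ ending points. For $0\le s\le N-2$, let $k_s$ be the number of paths that meet the antidiagonal $\xi+\eta=s$ at a point with $\xi<0$. It is determined by the ending points, and $k-s\le k_s\le k$.

Let $T_s$ be the $0$--$1$ matrix of the steps from the points of this antidiagonal with $\xi<0$. These steps form a zigzag with $N-s$ vertices. So the singular values of $T_s$ are $2\cos(\pi l/L_s)$ for $1\le l<L_s/2$, where $L_s=N-s+1$.

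The minors of $T_s$ count non-intersecting single steps. Thus the number of families with the given ends is an entry of the product of the exterior powers $\bigwedge^{k_s}T_s$. Between consecutive factors stand coordinate projections, which record whether a path ends at that stage. Taking operator norms, this number is at most
\[
\prod_s\prod_{l=1}^{k_s}2\cos\frac{\pi l}{L_s}\le\exp\sum_sL_sF\Bigl(\frac{k_s}{L_s}\Bigr).
\]
There are at most $2^{3n}$ choices of the ends, and $\sum_sL_s=2n^2+O(n)$.

Put $\delta=|k-\frac23n|$. If $\delta\ge2$, then $|k_s-L_s/3|\ge\delta-s-\frac13\ge\delta/2$ for $0\le s\le\delta/4$. Therefore, for a constant $c_2>0$ and uniformly in $k$,
\begin{equation}\label{eq.up}
\log p_k(n,n)\le cn^2+O(n)-c_2\delta^3/n .
\end{equation}
Summing over $k$ and using \eqref{eq.low} gives $\log p(n,n)=cn^2+O(n)$. By \eqref{eq.low} and \eqref{eq.up}, the probability that $\delta>Cn^{2/3}$ is at most $\exp(O(n)-c_2C^3n)$. This is at most $e^{-n}$ when $C$ is large enough.
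\end{proof}

\section{Open problems}\label{sec.open}

Our proof of Theorem~\ref{thm.paths} is not bijective. A rank-preserving bijection would restrict to one between ASMs and totally symmetric self-complementary plane partitions.

Theorem~\ref{thm.asym} leaves the term of order $n$ in $\log p(n,n)$ undetermined. It also leaves open the rate of growth of $p(m,n)$ when $m/n$ tends to a limit smaller than $1$.

Finally, the values of $p(n-1,n+1)$ for $n=1,2,3,4$ are $1,4,31,462$, while those of $p(n,n)$ are $2,8,62,924$. This suggests the following identity, which we have not proved.

\begin{conjecture}
For every $n\ge1$, we have $p(n,n)=2\,p(n-1,n+1)$. Equivalently, for $m=n$, exactly half of the families in Theorem~\ref{thm.paths} contain a path from $s_n$.
\end{conjecture}

\end{document}
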